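\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\DCout}{\textnormal{DC-out}}
\newcommand{\SSy}{\textnormal{SSy}}
\newcommand{\sk}{\textnormal{sk}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}

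\title{Existence and uniqueness of truth classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bartosz Wcisło asked whether a countable model of Peano Arithmetic has, for a given cardinal $\kappa$, a $\kappa$-like elementary end extension with a compositional truth class. We show that for every uncountable $\kappa$ such an extension exists exactly when the model is boundedly recursively saturated. We also determine when a truth class can be unique. A model with finitely many truth classes has at most one, and that class satisfies full induction. Conversely, every countable model of inductive compositional truth has an uncountable elementary extension which carries no second truth class. The restrictions on truth classes behind these results come from Yablo-style sequences of disjunctions.
\end{abstract}

\section{Introduction}

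An axiomatic theory of truth adds to a base theory, here Peano Arithmetic ($\PA$), a predicate $T$ and axioms describing it as the set of true sentences. The theory $\CT^-$ postulates Tarski's compositional clauses, while $\CT$ also admits $T$ into the induction scheme. If $(M,T)\models\CT^-$, then $T$ is called a truth class on $M$. Tarski's clauses have the form of a recursive definition, and on the standard model they have exactly one solution. On a nonstandard model the recursion is ill-founded, so both the existence and the uniqueness of a solution become problems.

For countable models, both problems were solved long ago. Lachlan \cite{lachlan} proved that a nonstandard model with a truth class is recursively saturated. Kotlarski, Krajewski and Lachlan \cite{kkl} proved that every countable recursively saturated model has a truth class, and their construction always gives more than one.

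Much less is known about uncountable models. Smith \cite{smith} showed that recursive saturation no longer suffices for existence. Only recently did Wcisło \cite{wcislo} prove that every completion of $\PA$ has an $\omega_1$-like model with a truth class, thereby answering a question of Kaye about collection. His proof builds a chain of end extensions, and each step requires a countable model. He asked whether, given a countable $M\models\PA$ and an arbitrary cardinal $\kappa$, some $\kappa$-like elementary end extension of $M$ expands to a model of $\CT^-$.\footnote{See the question which closes Section 3 of \cite{wcislo}.}

The failure of uniqueness was first studied by Krajewski \cite{krajewski}, and its philosophical consequences are discussed by Hamkins and Yang \cite{hy}. It is easy to see that a rather classless model of $\CT$ has only one \emph{inductive} truth class.\footnote{For rather classless models, see \cite{ks}.} This says nothing about the other truth classes, which are far more flexible. It leaves open whether Tarski's clauses can have exactly one solution on a nonstandard model, and what such a solution must look like. We know of no earlier treatment of this question.

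Our starting point is an argument of Cieśliński, Łełyk and Wcisło \cite{clw}. Strengthening a theorem of Enayat and Pakhomov \cite{ep}, they derived bounded induction for $T$ from the principle that true disjunctions have true disjuncts. They used a sequence of sentences in the style of Yablo's paradox, each containing the disjunction of the negations of its predecessors. The truth values in such a sequence can be controlled without any induction.

In this article, we solve both problems. Wcisło's question has a positive answer, for all uncountable $\kappa$, precisely when $M$ is boundedly recursively saturated (Theorem \ref{th_kappa}). A unique truth class must be fully inductive (Theorem \ref{th_unique_ind}), and up to elementary equivalence every inductive truth class is the unique one on some nonstandard model (Theorem \ref{th_unique_model}). Thus $\CT$ is exactly the theory of the models in which Tarski's clauses determine truth. Yablo sequences give the necessary condition in the first theorem and the first step of the other two. The construction of $\kappa$-like models rests on a separate colouring argument.

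\section{Preliminaries}

We work in ZFC. The standard facts on models of arithmetic used below can be found in \cite{kaye} and \cite{ks}.

\begin{convention} \
\begin{itemize}
\item The arithmetical language has the symbols $0,S,+,\times$. The logical primitives are $\neg,\vee,\exists$, and $\bot$ stands for $0=S0$. Long disjunctions are grouped to the left.
\item Terms and formulae are meant in the sense of the model under discussion, unless we call them standard. Types consist of standard formulae. We identify expressions with their codes, and the code of a formula exceeds the indices of its variables.
\item The numeral for $a$ is $\num{a}$. The depth of a formula is the greatest number of connectives and quantifiers on a branch of its syntactic tree.
\item We write $(a)_i$ for the $i$-th term of the sequence coded by $a$, and we identify an element with the set it codes. ``Definable'' always allows parameters.
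\end{itemize}
\end{convention}

\begin{definition}
Let $M\models\PA$. A set $T$ of sentences of $M$ is a \df{truth class} if the following clauses hold.
\begin{itemize}
\item[(T1)] For closed terms $s,t$, we have $(s=t)\in T$ iff $s$ and $t$ have the same value.
\item[(T2)] $\neg\phi\in T$ iff $\phi\notin T$.
\item[(T3)] $\phi\vee\psi\in T$ iff $\phi\in T$ or $\psi\in T$.
\item[(T4)] $\exists v\,\phi\in T$ iff $\phi(\num{a})\in T$ for some $a\in M$.
\item[(T5)] If $\bar s,\bar t$ are coded sequences of closed terms with the same values, then $\phi(\bar s)\in T$ iff $\phi(\bar t)\in T$.
\end{itemize}
A \df{partial truth class of depth $c$} is required to satisfy these clauses only for sentences of depth at most $c$.
\end{definition}

The theory $\CT^-$ consists of $\PA$ and the statement that $T$ is a truth class. A set $X$ is \df{inductive} if $(M,X)$ satisfies full induction, and $\CT$ says that $T$ is an inductive truth class. \df{Internal induction}, $\INT$, is the induction axiom for each of the sets $\set{a}{\phi(\num a)\in T}$. An external induction shows that truth classes evaluate formulae of standard depth correctly.

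A relation $R\subseteq M^n$ is \df{piecewise coded} if $R\cap[0,a]^n$ is coded for every $a$. These relations include the arithmetically definable ones. They are closed under Boolean operations, bounded quantification and substitution of arithmetically definable functions. A nonempty piecewise coded set has a least element.

The \df{standard system} of a nonstandard model is $\SSy(M)=\set{u\cap\omega}{u\in M}$. It is a \df{Scott set}: it is closed under joins and Turing reducibility, and with each infinite binary tree it contains a path through that tree. Following \cite{aql}, we call $X\subseteq M$ \df{separable} if
\[
\set{n\in\omega}{(a)_n\in X}\in\SSy(M)\quad\text{for every } a\in M.
\]

A model is \df{$\kappa$-like} if it has cardinality $\kappa$ and all its proper initial segments are smaller. It is \df{boundedly recursively saturated} if it realises every finitely satisfiable recursive type, with finitely many parameters, which contains a formula $x<a$. The standard model has this property.

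Every nonstandard model of $\PA$ is recursively saturated with respect to types of bounded quantifier complexity. In a recursively saturated expansion of such a model to a finite language, the type of each tuple lies in the standard system, and each finitely satisfiable type in the standard system is realised. By resplendence, a countable recursively saturated model has an inductive partial truth class of nonstandard depth. We will also use the following classical results.

\begin{theorem}\label{th_tools} \
\begin{enumerate}
\item \textnormal{(MacDowell--Specker; see \cite[Theorem 2.2.8]{ks})} An expansion of a model of $\PA$ to a countable language which satisfies full induction has a proper elementary end extension of the same cardinality.
\item \textnormal{(Jockusch--Soare \cite{js})} If $D\subseteq\omega$ computes no member of a countable family $\Z$, then some countable Scott set contains $D$ and is disjoint from $\Z$.\footnote{This is obtained by iterating the relativised cone avoidance theorem: every infinite $D$-computable binary tree has a path $P$ such that $D\oplus P$ computes no member of $\Z$.}
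\item \textnormal{(Wilmers; see \cite[Chapter 15]{kaye})} If a consistent extension of $\PA$ in a finite language belongs to a countable Scott set $\mathcal S$, then it has a countable recursively saturated model with standard system $\mathcal S$.
\item \textnormal{(Baumgartner--Malitz--Reinhardt \cite{bmr})} If a tree $R$ has no uncountable chain, then some ccc forcing adds a function from $R$ to $\omega$ which is injective on chains.
\item \textnormal{(Keisler \cite{keisler})} Let $Q$ mean ``there are uncountably many''. If a sentence of $L_{\omega_1\omega}(Q)$ has a model in a forcing extension, then it has a model.\footnote{This follows from Keisler's completeness theorem, since a refutation remains a refutation in the extension.}
\end{enumerate}
\end{theorem}

The next fact is also well known; compare \cite{smorynski}.

\begin{proposition}\label{prop_short}
A countable boundedly recursively saturated $M\models\PA$ is an elementary initial segment of a countable recursively saturated model.
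\end{proposition}

\begin{proof}
This is clear for the standard model, so let $M$ be nonstandard. If the Skolem closure of every element is bounded, then a bound can be added to any type, and $M$ itself is recursively saturated. Otherwise, fix $a$ with cofinal Skolem closure. The type of each tuple is in $\SSy(M)$, since a code for it can be sought below any nonstandard element. Moreover, $M$ realises the finitely satisfiable bounded types in $\SSy(M)$, since their codes may be used as parameters. By Theorem \ref{th_tools}(3), take a countable recursively saturated $(N,a')\equiv(M,a)$ with the same standard system. A back-and-forth argument gives an elementary embedding of $M$ onto the downward closure of the Skolem closure of $a'$.
\end{proof}

\section{Yablo sequences and saturation}\label{sec_yablo}

We first recall the argument from \cite{clw}, in the form in which we need it. A truth class satisfies $\DCout$ if, for every coded sequence of sentences, $\bigvee_{i\le c}\phi_i\in T$ implies that $\phi_i\in T$ for some $i\le c$.

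\begin{theorem}[Cieśliński--Łełyk--Wcisło]\label{th_clw}
A truth class which satisfies $\DCout$ is piecewise coded.
\end{theorem}

\begin{proof}
Let $(\phi_j)_{j\le c}$ be a coded sequence of sentences such that $\phi_0\in T$, and $\phi_j\in T$ implies $\phi_{j+1}\in T$. We show that all its terms are in $T$. Put
\[
\psi_0=\phi_0,\qquad \psi_{j+1}=\phi_{j+1}\vee\bigvee_{i\le j}\neg\psi_i .
\]
Suppose that $\psi_{j+1}\notin T$. Then $\phi_{j+1}\notin T$, so $\phi_j\notin T$ and $j>0$. Also $\psi_j\in T$ and $\bigvee_{i<j}\neg\psi_i\notin T$, which contradicts the definition of $\psi_j$. Hence every $\psi_j$ is in $T$. By $\DCout$, none of the long disjunctions is in $T$, so every $\phi_j$ is.

Applying this to the partial disjunctions of a given sequence, from a true disjunct onwards, we obtain the converse of $\DCout$. Now let $\eta_i$ be $i$ if $i$ is a sentence, and $\bot$ otherwise. The sentence $\exists x\,\neg\bigvee_{i\le j}\neg(\num i\in x\leftrightarrow\eta_i)$ is in $T$ iff $T\cap[0,j]$ is coded. This holds for $0$ and passes from $j$ to $j+1$. By the first paragraph, it holds for all $j$.
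\end{proof}

As pointed out in \cite{clw}, a Yablo sequence can be built from any syntactic operation which behaves sufficiently like disjunction. We now observe that an omitted type provides such an operation, one which sees exactly the first $\omega$ disjuncts. The resulting sequence is paradoxical outright. This gives a short proof of the following lemma, which is due to Smith \cite[Theorem 2.19]{smith}. The nested case distinction in the proof goes back to Lachlan; see \cite{kw}.

\begin{lemma}\label{lem_sat}
Let $T$ be a truth class on $M$ and let $(\theta_i(x))_{i\le c}$ be a coded sequence of formulae, with $c$ nonstandard. Suppose that for every $n\in\omega$ there is $a$ such that $\theta_i(\num a)\in T$ for all $i<n$. Then there is $a$ such that $\theta_i(\num a)\in T$ for all $i\in\omega$.
\end{lemma}

\begin{proof}
Suppose not, and let $\theta'_i(x,z)$ be $\theta_i(x)\wedge z\neq\num i$. For all $a,b$ there is a least $i\in\omega$ such that $\theta'_i(\num a,\num b)\notin T$. Call it $r(a,b)$. Every $n\in\omega$ is a value of $r$: take $b=n$ and the element $a$ given by the assumption.

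For a coded sequence of sentences $\psi_0,\ldots,\psi_{j-1}$ with $j\le c$, define in $M$
\[
\delta_j=\bot,\qquad \delta_i=(\neg\theta'_i\wedge\psi_i)\vee(\theta'_i\wedge\delta_{i+1}),\qquad D(\psi_0,\ldots,\psi_{j-1})=\exists x\exists z\,\delta_0 .
\]
Let $j$ be nonstandard. Finitely many applications of the compositional clauses show that $\delta_0(\num a,\num b)\in T$ iff $\psi_{r(a,b)}\in T$. Hence $D(\bar\psi)\in T$ iff $\psi_n\in T$ for some $n\in\omega$.

By recursion in $M$, put $Y_j=D(\neg Y_{j-1},\ldots,\neg Y_0)$ for $j\le c$. For nonstandard $j$ we obtain
\[
Y_j\in T\quad\text{iff}\quad Y_{j-k}\notin T\text{ for some standard }k\geq 1 .
\]
If $Y_j\notin T$ for a nonstandard $j$, then $Y_{j-1},Y_{j-2},\ldots$ are all in $T$, which violates this equivalence at $j-1$. So $Y_j\in T$ for all nonstandard $j\le c$, which violates it at $c$.
\end{proof}

We need two consequences. The first is Lachlan's theorem, and the second was noted by Abdul-Quader and Łełyk \cite{aql}.

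\begin{corollary}\label{cor_sep}
If $T$ is a truth class on a nonstandard model $M$, then $M$ is recursively saturated and $T$ is separable.
\end{corollary}

\begin{proof}
A recursive type, with numerals in place of its parameters, is the standard part of a coded sequence of formulae, so Lemma \ref{lem_sat} applies to it. For separability, fix $a$. Let $\eta_i$ be $(a)_i$ if this is a sentence and $\bot$ otherwise, and apply the lemma to the formulae $\num i\in x\leftrightarrow\eta_i$.
\end{proof}

\section{Truth classes in $\kappa$-like models}\label{sec_kappa}

In this section, we answer Wcisło's question. Corollary \ref{cor_sep} turns out to be the only obstruction.

\begin{theorem}\label{th_kappa}
Let $M\models\PA$ be countable and let $\kappa$ be an uncountable cardinal. The following are equivalent:
\begin{enumerate}
\item $M$ has a $\kappa$-like elementary end extension which expands to a model of $\CT^-$.
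\item $M$ has a $\kappa$-like elementary end extension which expands to a model of $\CT^-+\INT$.
\item $M$ is boundedly recursively saturated.
\end{enumerate}
In particular, every completion of $\PA$ has a $\kappa$-like model with a truth class.
\end{theorem}

We will deduce this from a result about a single model of arbitrary size.

\begin{theorem}\label{th_full}
Let $M\models\PA$ have a countable nonstandard initial segment. If $M$ has a partial truth class $U$ of nonstandard depth, then it has a truth class. If $U$ is inductive, then the truth class can be chosen to satisfy $\INT$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th_kappa}]
Clearly (2) implies (1). An extension as in (1) is recursively saturated by Corollary \ref{cor_sep}, and an element realising a bounded type over $M$ lies in $M$. This gives (3).

Assume (3). By Proposition \ref{prop_short}, $M$ is an elementary initial segment of a countable recursively saturated $N_0$. Let $U_0$ be an inductive partial truth class of nonstandard depth on $N_0$. Apply Theorem \ref{th_tools}(1) $\kappa$ times, taking unions at limits. We obtain a $\kappa$-like elementary end extension $(N,U)$ of $(N_0,U_0)$, and Theorem \ref{th_full} applies to it.
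\end{proof}

To prove Theorem \ref{th_full}, we map all formulae to formulae of small depth, preserving the logical operations, and pull $U$ back along this map. This is the copying technique of Pakhomov, which Wcisło \cite{wcislo} applies to countable models. The new point is a colouring which divides the formulae into countably many classes without creating cycles. It allows us to construct the map in $\omega$ steps, however large the model is.

A \df{skeleton} is a term, in the sense of $M$, built from a constant $*$, unary symbols $\neg,\exists$ and a binary symbol $\vee$. Its outermost symbol is its \df{head}. The skeleton $\sk(\phi)$ of a formula is obtained by replacing atomic subformulae with $*$ and erasing the variables after quantifiers. For a binary string $w$, we write $\sigma/w$ for the subterm of $\sigma$ at position $w$, if there is one.

\begin{lemma}\label{lem_compress}
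Let $M\models\PA$ have a countable nonstandard initial segment and let $c\in M$ be nonstandard. There is an external map $F$ from skeletons to skeletons of depth at most $c$ such that
\[
F(*)=*,\quad F(\neg\sigma)=\neg F(\sigma),\quad F(\exists\sigma)=\exists F(\sigma),\quad F(\sigma\vee\tau)=F(\sigma)\vee F(\tau).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_full}]
Let $U$ have depth $c$ and take $F$ from the lemma. For a formula $\phi$ and a skeleton $\sigma$, we define a formula $H(\phi,\sigma)$ by recursion in $M$. If $\sk(\phi)$ and $\sigma$ have different heads, it is $\bot$. If $\phi$ is atomic, then $H(\phi,*)=\phi$. In the remaining cases,
\begin{align*}
H(\neg\phi,\neg\sigma)&=\neg H(\phi,\sigma),\\
H(\exists v\,\phi,\exists\sigma)&=\exists v\,H(\phi,\sigma),\\
H(\phi\vee\psi,\sigma\vee\tau)&=H(\phi,\sigma)\vee H(\psi,\tau).
\end{align*}
By induction in $M$, the formula $H(\phi,\sigma)$ is no deeper than $\sigma$, its free variables are among those of $\phi$, and $H(\phi(\bar t),\sigma)=H(\phi,\sigma)(\bar t)$ for closed terms $\bar t$.

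Put $h(\phi)=H(\phi,F(\sk(\phi)))$. The map $h$ fixes atomic formulae and commutes with $\neg$, $\vee$ and $\exists v$. It also commutes with substitution of closed terms, because substitution does not change the skeleton. All its values have depth at most $c$. Hence the set $T$ of sentences $\phi$ with $h(\phi)\in U$ satisfies (T1)--(T5). For a fixed $\phi$, the set $\set{a}{\phi(\num a)\in T}$ is definable in $(M,U)$ from the parameter $h(\phi)$. So $\INT$ holds if $U$ is inductive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_compress}]
Given $d\in M$, define by recursion in $M$ the \df{colour} of a skeleton $\sigma$: it is the least number different from the colours of all $\sigma/w$ with $0<|w|\le d$. All colours are below $2^{d+1}$. Write $\sigma\sim_j\tau$ if $\sigma$ and $\tau$ have the same positions of length at most $j$, and at each of these positions their subterms have the same head and the same colour.

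The $\sim_d$-class of a skeleton is described by a labelled tree whose code is bounded by a primitive recursive function of $d$. By overspill, we can fix a nonstandard even $d$ such that $d^2\le c$ and this bound lies in the countable initial segment. Then $\sim_d$ has countably many classes. So does the coarser equivalence relation
\[
\sigma\approx\tau\quad\text{iff}\quad\sigma\sim_{d-k}\tau\text{ for some }k\in\omega .
\]
We call its classes \df{shapes} and denote the shape of $\sigma$ by $[\sigma]$.

If $\sigma\sim_{j+1}\tau$, then the corresponding immediate subterms are $\sim_j$-equivalent. Therefore each shape has a well-defined head and a well-defined list of at most two children, which are again shapes. The child relation has no finite cycles. Indeed, a cycle would give $\sigma\approx\sigma/w$ for some nonempty standard $w$, whereas these two skeletons have different colours.

Let $\sigma_0,\sigma_1,\ldots$ represent all shapes. Let $A_n$ consist of the shapes $[\sigma_m/w]$ with $m<n$ and $w$ standard; this set is closed under children. We construct maps $F_0\subseteq F_1\subseteq\ldots$, where $F_n$ sends $A_n$ to skeletons of depth at most $nd$. We require that $F_n(p)$ has the same head as $p$, and that its immediate subterms are the values of $F_n$ at the children of $p$. The union of these maps, composed with $\sigma\mapsto[\sigma]$, will be the desired $F$.

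The map $F_0$ is empty. Suppose that $F_n$ is given, and let $x_m=F_n([\sigma_m])$ for $m<n$. Then $F_n([\sigma_m/w])=x_m/w$ for standard $w$. Consider the following conditions on $x$, where $w,w'$ range over standard strings, $k\in\omega$ and $m<n$:
\begin{itemize}
\item[(i)] $x$ is a skeleton of depth at most $(n+1)d$.
\item[(ii)] If $\sigma_n/w$ exists, then $x/w$ exists and has the same head.
\item[(iii)] If $\sigma_n/w\sim_{d-k}\sigma_n/w'$, then $x/w=x/w'$.
\item[(iv)] If $\sigma_n/w\sim_{d-k}\sigma_m/w'$, then $x/w=x_m/w'$.
\end{itemize}
This is a recursive set of formulae of bounded quantifier complexity with finitely many parameters.

To check finite satisfiability, fix $l\in\omega$. Let $B$ be the finite set of shapes $[\sigma_n/w]$ with $|w|\le l$ which are not in $A_n$. As there are no cycles, we can extend $F_n$ to $B$ by recursion: apply the head of $p\in B$ to the values of its children, using $*$ for any child outside $A_n\cup B$. The new values have depth at most $nd+|B|<(n+1)d$. Let $x$ be the value at $[\sigma_n]$. For each position $w$ of $\sigma_n$ with $|w|\le l$, the subterm $x/w$ is the value at $[\sigma_n/w]$. Hence $x$ satisfies all the conditions with $|w|,|w'|\le l$.

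So some $x\in M$ satisfies all the conditions. Extend $F_n$ by putting $F_{n+1}([\sigma_n/w])=x/w$. This is well defined by (iii), agrees with $F_n$ by (iv), and meets our requirements by (i) and (ii).
\end{proof}

\section{Uniqueness implies induction}\label{sec_ind}

We turn to uniqueness. If $T,T'$ are truth classes and $(M,T,T')$ satisfies full induction, then $T=T'$ by induction on the depth of sentences. We now show that induction cannot be avoided here.

\begin{theorem}\label{th_unique_ind}
Suppose that $M\models\PA$ has at least one, but only finitely many, truth classes. Then it has exactly one, and this class is inductive.
\end{theorem}

We will show how to change a non-inductive truth class above any given bound. There are two cases, and the first rests on Theorem \ref{th_clw}.

\begin{proposition}\label{prop_one}
Let $T$ be a truth class on $M$ which is not piecewise coded, and let $b\in M$. Then some truth class $T'\neq T$, definable in $(M,T)$, agrees with $T$ below $b$.
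\end{proposition}

\begin{proof}
Let $r$ be a coded function from a set $A$ of sentences to sentences, where no member of $A$ contains the constant $0$. Extend $r$ to a map $r^*$ on all formulae by recursion in $M$, so that outside $A$ it fixes atomic formulae and commutes with $\neg,\vee,\exists v$.

This map commutes with substitution of closed terms. Indeed, if $\phi\in A$, then both $\phi$ and $r(\phi)$ are sentences. If $\phi\notin A$, then $\phi(\bar t)\notin A$, since $\phi(\bar t)$ either equals $\phi$ or contains $0$; so the claim follows by induction in $M$. Consequently, the set $T^r$ of sentences $\phi$ with $r^*(\phi)\in T$ satisfies (T5), and it satisfies the compositional clause for every sentence outside $A$.

By Theorem \ref{th_clw}, there is a coded sequence $(\phi_i)_{i\le c}$ of sentences outside $T$ whose disjunction is in $T$. Put
\[
\alpha_i=\exists v_{b+i}\,\neg(v_{b+i}=v_{b+i}),\qquad \delta_j=\bigvee_{i\le j}\alpha_i .
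\]
No $\alpha_i$ is in $T$.

If $\delta_c\in T$, let $r(\delta_j)=\bot$ for $1\le j\le c$. Then $T^r$ contains none of the sentences $\alpha_i,\delta_j$ with $i,j\le c$, so (T3) holds for the members of $A$. Thus $T^r$ is a truth class which omits $\delta_c$.

If $\delta_c\notin T$, let $r(\alpha_i)=\phi_i$ for $i\le c$. Then $T^r$ contains neither $\alpha_i$ nor any of its instances $\neg(\num a=\num a)$, so (T4) holds for the members of $A$. Thus $T^r$ is a truth class. It contains $\delta_c$, because $r^*(\delta_c)=\bigvee_{i\le c}\phi_i$.

In both cases $T^r\neq T$. A sentence below $b$ contains no variable $v_{b+i}$, so it is fixed by $r^*$.
\end{proof}

In the second case, a failure of induction gives a cofinal sequence of bounded length. We will use $T$ to build a new truth class in that many moves. The formulae describing the moves are finite approximations to a game formula, a device which goes back to Svenonius.

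\begin{proposition}\label{prop_two}
Let $\M$ be an expansion of $M\models\PA$ by finitely many piecewise coded sets, one of which is a truth class $T$. Suppose that full induction fails in $\M$, and let $b\in M$. Then some truth class $T'\neq T$, definable in $\M$, agrees with $T$ below $b$.
\end{proposition}

\begin{proof}
Call a relation \df{good} if it is piecewise coded and definable in $\M$. Call $k\in M$ \df{large} if there is an unbounded good set $G$ such that every $G\cap[0,y]$ has at most $k$ elements in the sense of $M$.

\medskip\noindent\emph{Step 1: large numbers.} We claim that
\begin{equation}\label{eq_large}
\text{if $R$ is good and $k$ is not large, then $\set{x<k}{\exists y\,R(x,y)}$ is coded.}
\end{equation}
Let $G$ be the set of those $y$ which are least witnesses for some $x<k$. It is good, and every $G\cap[0,y]$ has at most $k$ elements. So $G$ is bounded, and we can bound the quantifier in \eqref{eq_large}.

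If there were no large numbers, good relations would be closed under projection. Then every definable relation would be piecewise coded, and $\M$ would satisfy induction. So large numbers exist. The number $0$ is not large, and if $k+1$ is large, then so is $k$, as we see by removing the least element of $G$. Hence the set of large numbers has no least element, and it is not piecewise coded.

\medskip\noindent\emph{Step 2: approximations.} We regard a coded binary string $s$ as an assignment of truth values to the numbers below its length $|s|$. Call $s$ \df{consistent} if it assigns $1$ only to sentences, and respects all instances of (T1)--(T3), (T5) and the right-to-left half of (T4) which involve only sentences below $|s|$. Write $s\lhd t$ if $t$ is a consistent extension of $s$, and whenever $s(\exists v\,\phi)=1$, there is $a$ with $t(\phi(\num a))=1$. Both notions are arithmetical.

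Let $T\res n$ be the characteristic string of $T\cap[0,n)$. It is consistent, and we claim that
\begin{equation}\label{eq_wit}
T\res n\lhd T\res n'\quad\text{for all sufficiently large }n'.
\end{equation}
Let $(\exists u_i\,\phi_i)_{i<m}$ be a coded list of the existential sentences in $T\cap[0,n)$, and let $y$ be a fresh variable. Put $\beta_0=(y=y)$ and $\beta_{j+1}=\beta_j\wedge\exists u_j(u_j\le y\wedge\phi_j)$. For each fixed $a$, induction on $j$ gives
\[
\beta_j(\num a)\in T\quad\text{iff}\quad\forall i<j\ \exists z\le a\ \ \phi_i(\num z)\in T .
\]
A second induction then gives $\exists y\,\beta_j\in T$ for all $j\le m$. Both inductions concern piecewise coded conditions. The case $j=m$ bounds all the witnesses and proves \eqref{eq_wit}.

\medskip\noindent\emph{Step 3: the game.} Let $E_0(u)$ be a standard formula saying that $u$ is consistent, and define in $M$
\[
E_{k+1}(u)=\forall y\,\exists w\,\big(u\lhd w\wedge|w|>y\wedge\exists u\,(u=w\wedge E_k(u))\big).
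\]
Put $P_k=\set{s}{E_k(\num s)\in T}$. The binary relation $s\in P_k$ is good. By the compositional clauses, $s\in P_{k+1}$ iff there are arbitrarily long $t\in P_k$ with $s\lhd t$.

Suppose that $k$ is not large. Then neither is $k+1$, so by \eqref{eq_large} the set
\[
\set{j\le k}{T\res n\notin P_j\text{ for some }n}
\]
is coded. It omits $0$, and by \eqref{eq_wit} it omits $j+1$ whenever it omits $j<k$. So it is empty, and $T\res n\in P_k$ for all $n$.

\medskip\noindent\emph{Step 4: a wrong initial position.} Let $\eta(u,x,p)$ be a standard formula saying that $u$ extends $p$ and assigns $1$ to the result of substituting the numeral for $x$ in the formula $x$. Put
\[
\mu_k(x)=\neg\exists u\,\big(E_k(u)\wedge\eta(u,x,\num{T\res b})\big),\qquad\lambda_k=\mu_k(\num{\mu_k}).
\]
The map $k\mapsto\lambda_k$ is arithmetically definable, and
\begin{equation}\label{eq_liar}
\lambda_k\in T\quad\text{iff}\quad\text{no $s\in P_k$ extends $T\res b$ and has $s(\lambda_k)=1$.}
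\end{equation}
Let $n_k=\max(b,\lambda_k+1)$. The set $\set{k}{T\res n_k\in P_k}$ is good, and by Step 3 it contains every number which is not large. By Step 1, it must also contain a large number. Fix such a $k$. If $\lambda_k\in T$, then $T\res n_k$ contradicts \eqref{eq_liar}. Hence $\lambda_k\notin T$, and there is $s_0\in P_k$ which extends $T\res b$ and has $s_0(\lambda_k)=1$.

\medskip\noindent\emph{Step 5: the new class.} Let $G$ witness that $k$ is large. A \df{run} is a coded sequence $(s_0,\ldots,s_m)$ with $m\le k$, starting with our $s_0$, in which each $s_{i+1}$ is the least $t$ such that
\[
t\in P_{k-i-1},\qquad s_i\lhd t,\qquad G\cap[\,|s_i|,|t|\,)\neq\emptyset .
\]
The set of runs is good. Of any two runs, one extends the other, since there can be no first place at which they differ.

Every run can be prolonged. Indeed, $G$ has at least $m$ elements below $|s_m|$ and is unbounded, so $m<k$. As $s_m\in P_{k-m}$, a suitable $t$ exists, and there is a least one because the condition on $t$ is good. It follows that the strings occurring in runs have unbounded lengths. Otherwise the runs would form a bounded good set, which would be coded and would have a longest member.

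The union of these strings is thus the characteristic function of a definable set $T'\subseteq M$. The left-to-right half of (T4) holds for $T'$ because runs can be prolonged. Each instance of the other clauses involves at most three sentences, so it holds by consistency. Finally, $T'$ agrees with $T$ below $b$, and $\lambda_k\in T'\setminus T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_unique_ind}]
Let $T_1,\ldots,T_n$ be all the truth classes on $M$, and choose $b$ such that any two of them differ below $b$. By Proposition \ref{prop_one}, all of them are piecewise coded. By Proposition \ref{prop_two}, $(M,T_1,\ldots,T_n)$ satisfies full induction. Hence $n=1$.
\end{proof}

\section{Models with a unique truth class}\label{sec_model}

It remains to show that uniqueness does occur in nonstandard models, and that it requires nothing beyond $\CT$.

\begin{theorem}\label{th_unique_model}
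Every countable model of $\CT$ has an elementary extension $(M,T)$ of cardinality $\aleph_1$ such that $T$ is the only truth class on $M$.
\end{theorem}

Corollary \ref{cor_sep} allows us to forget about the compositional clauses and prove the following instead.

\begin{proposition}\label{prop_sepdef}
Every countable model of $\CT$ has an elementary extension $(M,T)$ of cardinality $\aleph_1$ in which every separable set is definable.
\end{proposition}

Indeed, any truth class $T'$ on this $M$ is separable, hence definable in $(M,T)$. Then $(M,T,T')$ satisfies full induction, and $T'=T$.

Our proof follows the plan by which Kaufmann \cite{kaufmann} and Shelah \cite{shelah} obtained recursively saturated rather classless models: we use $\diamondsuit$ and then eliminate it by absoluteness. In place of end extensions, we use extensions which code an enumeration of the entire previous model. The enumeration is chosen generically, by an argument familiar from computable structure theory \cite{knight,akms}. Below, script letters denote models of $\CT$.

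\begin{lemma}\label{lem_step}
Let $\M$ be countable and recursively saturated, let $X\subseteq M$, and let $\Z$ be a countable family of subsets of $\omega$ disjoint from $\SSy(M)$. There are a countable recursively saturated $\N\succ\M$ and $a\in N$ such that:
\begin{itemize}
\item $M=\set{(a)_n}{n\in\omega}$.
\item $\SSy(N)$ is disjoint from $\Z$.
\item If $X$ is not definable in $\M$, then $\set{n\in\omega}{(a)_n\in X}\notin\SSy(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $e\colon\omega\to M$, let $D(e)$ be the set of standard formulae which hold in $\M$ under the assignment $v_n\mapsto e(n)$. We first find a surjection $e$ such that $D(e)$ computes no member of $\Z$ and, if $X$ is undefinable, does not compute $e^{-1}[X]$. We build $e$ by finite extensions. There are countably many requirements and surjectivity is easy to arrange, so it suffices to deal with one oracle machine $\Phi$ and one set, starting from a given finite sequence $p$. We identify sets with their characteristic functions.

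Say that a finite sequence $q$ \df{permits} $(n,i)$, where $i\in\{0,1\}$, if $\Phi^{D(e)}(n)=i$ for some $e$ extending $q$. A halting computation asks finitely many questions, and their answers can be combined into one formula. Hence, if $q$ permits $(n,i)$, then some finite extension of $q$ guarantees this output. Moreover, quantifying existentially over the variables not assigned by $q$, we see that $q$ permits $(n,i)$ iff it satisfies a member of a certain set of formulae, which is recursively enumerable uniformly in $n$, $i$ and the length of $q$.

Consider $Z\in\Z$. If $p$ permits $(n,1-Z(n))$ for some $n$, we extend $p$ to guarantee the wrong output. If for some $n$ it permits neither value, there is nothing to do. Otherwise $Z(n)$ is always the only permitted value, so $Z$ is computable from the type of $p$. This is impossible, because that type is in $\SSy(M)$.

Now suppose that $X$ is undefinable, and let $m$ be the length of $p$. If for some $x\in M$ the sequence $p^\frown x$ permits $(m,1-X(x))$, or permits neither value at $m$, we pass to $p^\frown x$ and proceed as before. Otherwise, for all $x$ and $i$, we have $X(x)=i$ iff $p^\frown x$ permits $(m,i)$. Then $X$ and its complement are unions of recursively enumerable families of sets definable from $p$. By recursive saturation, finitely many of these sets cover $M$. So $X$ is definable, a contradiction. This completes the construction of $e$.

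By Theorem \ref{th_tools}(2), some countable Scott set $\mathcal S$ contains $D(e)$ and omits all the sets we have avoided. Let $a$ be a new constant. The theory
\[
\set{\phi((a)_0,\ldots,(a)_n)}{\phi(v_0,\ldots,v_n)\in D(e)}
\]
belongs to $\mathcal S$ and is finitely satisfiable in $\M$. By Theorem \ref{th_tools}(3), it has a countable recursively saturated model $\N$ with standard system $\mathcal S$. The map $e(n)\mapsto(a)_n$ is an elementary embedding, and we identify $\M$ with its image.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sepdef}]
\emph{Step 1: the construction under $\diamondsuit$.} Let $(X_\alpha)_{\alpha<\omega_1}$ be a $\diamondsuit$-sequence. We build a continuous elementary chain of countable recursively saturated models $\M_\alpha$, whose universes are countable ordinals, and an increasing chain of countable families $\Z_\alpha$ disjoint from $\SSy(M_\alpha)$. Let $\M_0$ be an elementary extension of the given model and let $\Z_0=\emptyset$. At limits, take unions.

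At a successor step, apply Lemma \ref{lem_step} to $\M_\alpha$, $X_\alpha\cap M_\alpha$ and $\Z_\alpha$, obtaining $\M_{\alpha+1}$ and $a_\alpha$. If $X_\alpha\cap M_\alpha$ is undefinable in $\M_\alpha$, add the set $Z_\alpha=\set{n\in\omega}{(a_\alpha)_n\in X_\alpha}$ to the family. The extension is proper, since a sequence coded in $M_\alpha$ is bounded there. So the union $\M$ has universe $\omega_1$, and $\SSy(M)$ contains none of the added sets.

Let $X\subseteq M$ be undefinable in $\M$. For a closed unbounded set of $\alpha$, we have $M_\alpha=\alpha$ and $(\M_\alpha,X\cap\alpha)\prec(\M,X)$. For one of these, $X\cap\alpha=X_\alpha$. This set is undefinable in $\M_\alpha$ by elementarity. Hence $\set{n\in\omega}{(a_\alpha)_n\in X}=Z_\alpha\notin\SSy(M)$, and $X$ is not separable.

\medskip\noindent\emph{Step 2: an infinitary sentence.} Add to the language constants for the elements of the given model, and binary relations $\sqsubseteq$ and $C_n$ for $n\in\omega$. Write $L_y=\set{x}{x\sqsubseteq y}$. Let $\Psi$ be a sentence of $L_{\omega_1\omega}(Q)$ expressing the following:
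\begin{itemize}
\item[(a)] The elementary diagram of the given model holds, and the universe is uncountable.
\item[(b)] $\sqsubseteq$ is a linear preorder, and each $L_y$ is contained in $\set{(a)_n}{n\in\omega}$ for some $a$.
\item[(c)] Every pair belongs to some $C_n$.
\item[(d)] For every $n$ and every $(y,u)\in C_n$ there is a set $Y$, definable in the language of $\CT$, with this property: if $(y',u')\in C_n$, $y\sqsubset y'$ and $u'\cap L_y=u\cap L_y$, then $u'\cap L_{y'}=Y\cap L_{y'}$.
\end{itemize}

We check that any model of $\Psi$ gives the required extension. Each $L_y$ is countable, so every uncountable set is $\sqsubseteq$-unbounded and the model has cardinality $\aleph_1$. Let $X$ be separable. Given $y$, take $a$ as in (b), a code $w$ of $\set{n\in\omega}{(a)_n\in X}$ and a nonstandard $d$. The coded set
\[
u_y=\set{(a)_i}{i<d,\ i\in w,\text{ and }(a)_j\neq(a)_i\text{ for all }j<i}
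\]
satisfies $u_y\cap L_y=X\cap L_y$, because the first index of each element of $L_y$ is standard. By (c), some $C_n$ contains $(y,u_y)$ for uncountably many $y$. Apply (d) to one of these pairs. The resulting $Y$ agrees with $X$ on $L_{y'}$ for unboundedly many $y'$. Hence $X=Y$.

\medskip\noindent\emph{Step 3: $\Psi$ has a model.} By Theorem \ref{th_tools}(5), it is enough to find one in a forcing extension. First force $\diamondsuit$ and construct $\M$ as in Step 1. Consider the tree of pairs $(\alpha,u\cap M_\alpha)$, where $\alpha<\omega_1$ and $u\in M$, ordered by restriction. Let $X$ be the union of the sets along an uncountable branch. Each $X\cap M_\alpha$ has the form $u\cap M_\alpha$, and the standard part of any coded sequence lies within some $M_\alpha$. So $X$ is separable, and therefore definable. Thus there are only $\aleph_1$ uncountable branches, and we list them without repetition as $(B_\xi)_{\xi<\omega_1}$.

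We now remove the tails of these branches, as in \cite{shelah} and \cite{baumgartner}. Distinct branches have countable intersection, so we can choose $t_\xi\in B_\xi\setminus\bigcup_{\zeta<\xi}B_\zeta$. The tails $\set{t\in B_\xi}{t\ge t_\xi}$ are pairwise disjoint. Let $\rho$ send each tail to its least node and fix all other nodes. Its range $R$ meets each $B_\xi$ in a countable set, so it has no uncountable chain. By Theorem \ref{th_tools}(4), in a ccc extension there is $g\colon R\to\omega$ which is injective on chains. The model $\M$ remains uncountable there.

Suppose that $t<t'$ and $g(\rho(t))=g(\rho(t'))$. The nodes $\rho(t)$ and $\rho(t')$ are both at most $t'$, so they are comparable, and hence equal. Then $\rho(t')\le t<t'$. Therefore $t'\in B_\xi$ for the unique $\xi$ with $\rho(t)=t_\xi$.

Let $\alpha(y)$ be the least $\alpha$ with $y\in M_\alpha$. Put $x\sqsubseteq y$ iff $\alpha(x)\le\alpha(y)$, so that $L_y=M_{\alpha(y)}$. Put $(y,u)\in C_n$ iff $g(\rho(t))=n$, where $t=(\alpha(y),u\cap L_y)$. Conditions (a)--(c) are clear. By the previous paragraph, (d) holds with $Y$ the union of the sets along $B_\xi$ if $\rho(t)=t_\xi$, and it holds vacuously if there is no such $\xi$.
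\end{proof}

We can now sum up the last two sections.

\begin{corollary}\label{cor_sum}
For $(M,T)\models\CT^-$, the following are equivalent:
\begin{enumerate}
\item $(M,T)\models\CT$.
\item $T$ is the only truth class definable in $(M,T)$.
\item $(M,T)\equiv(N,T')$ for some nonstandard $N$ whose only truth class is $T'$.
\end{enumerate}
In particular, an arithmetical sentence holds in all nonstandard models of $\PA$ with exactly one truth class iff it is provable in $\CT$.
\end{corollary}

\begin{proof}
Induction on depth shows that (1) implies (2), and Propositions \ref{prop_one} and \ref{prop_two} give the converse. Theorem \ref{th_unique_model}, applied to a countable elementary submodel, shows that (1) implies (3), and Theorem \ref{th_unique_ind} gives the converse.
\end{proof}

\begin{remark}
A model with a unique truth class has no countable nonstandard initial segment, so the models in Theorem \ref{th_unique_model} cannot be $\omega_1$-like. Otherwise we could apply the construction from Section \ref{sec_kappa}. There the colour of $\neg^m*$ is $m$ modulo $d+1$. For $m>c$, the skeletons $\neg^m*$ and $\neg^{m+d+1}*$ thus have the same shape, and $h$ sends $\neg^m(0=0)$ and $\neg^{m+d+1}(0=0)$ to the same sentence. Since $d+1$ is odd, the resulting truth class is not inductive, contrary to Theorem \ref{th_unique_ind}.
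\end{remark}

\section{Truth classes without regularity}

We included the regularity clause (T5) because it is part of $\CT^-$ in \cite{clw} and \cite{wcislo}. Many authors omit it. Since this changes which sets are counted as truth classes, we check that our results hold under either convention.

Section \ref{sec_yablo} makes no use of (T5). In the proofs of Theorem \ref{th_full} and Proposition \ref{prop_one}, regularity of the given class serves only to show regularity of the new one. In Proposition \ref{prop_two}, it suffices to delete (T5) from the definition of a consistent string. Finally, in the model from Proposition \ref{prop_sepdef}, every set of sentences satisfying (T1)--(T4) is separable, hence definable, hence equal to $T$. So in that model Tarski's four clauses alone determine the truth predicate.

\end{document}
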